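\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\BALLOT}{\mathrm{BALLOT}}
\newcommand{\COLOR}{\mathrm{COLOR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{No Dichotomy for Weighted Manipulation in General or Nearly Single-Peaked Electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a fixed number of candidates, weighted coalition manipulation of a
scoring protocol is either in \p\ or \np-complete. This holds both for
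general and for single-peaked electorates. Other standard election
systems, and nearly single-peaked electorates, have shown the same two
behaviors. Nearly all of these systems are generalized scoring rules,
meaning that finitely many linear inequalities on the vote totals
determine the winners. We show that, unless the Exponential Time
Hypothesis fails, no dichotomy holds for this class. Unconditionally, we
prove that for every $k$ some generalized scoring rule has a weighted
manipulation problem that is complete for $\beta_k$, the $k$th level of
the limited nondeterminism hierarchy. The rule has a fixed number of
candidates and is anonymous, neutral, monotone, and Pareto efficient. On
single-peaked electorates it is plurality, and one maverick suffices to
make its manipulation problem $\beta_k$-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

Which election systems are hard to manipulate? For weighted voters and a
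fixed number of candidates, Conitzer, Sandholm, and Lang~\cite{CSL}
answered this question for many individual systems. Hemaspaandra and
Hemaspaandra~\cite{HH} asked for the general pattern, and found it for
scoring protocols: each has a manipulation problem that is in \p\ or is
\np-complete. Restricting the electorate to be single-peaked moves the
boundary but preserves the dichotomy~\cite{FHHR,BBHH}. Faliszewski,
Hemaspaandra, and Hemaspaandra~\cite{FHH} then turned to \emph{nearly}
single-peaked electorates. They showed that one maverick, a voter who
ignores the societal axis, can move manipulation from \p\ to
\np-completeness. They also placed some control problems with
polylogarithmically many mavericks in the limited nondeterminism
hierarchy $\p=\beta_1\subseteq\beta_2\subseteq\cdots\subseteq\np$, and
conjectured that those problems are complete for its levels.

The natural end point of this line of work would be one dichotomy
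theorem covering all the usual systems. The standard class containing
them is that of generalized scoring rules~\cite{XC08}. There is reason
to expect a dichotomy there. Such a rule sees only a constant number of
sums of weights, and can only test linear inequalities on them. It seems
that either the coalition must sometimes balance its weights exactly,
and so faces PARTITION, or it never must, and has an easy task.

We prove that this picture is wrong. Earlier work is discussed in
Section~\ref{sec:related}. Our contributions are the following.

\begin{itemize}
\item For every $k$, there is a generalized scoring rule on a fixed
  number of candidates whose weighted manipulation problem is
  $\beta_k$-complete (Theorem~\ref{t:main}).
\item The same rule is easy to manipulate in single-peaked electorates,
  and is $\beta_k$-complete to manipulate under each of the four notions
  of nearness studied in~\cite{FHH}. One deviant voter is enough.
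\item Under the Exponential Time Hypothesis, weighted manipulation
  therefore takes infinitely many different complexities strictly
  between \p\ and \np-complete (Corollary~\ref{c:eth}).
\item Our main tool shows that a list of voter weights can be made to
  behave as a list of constraints on variables
  (Theorem~\ref{t:sim}). The reduction in the difficult direction works
  for \emph{all} weights, including those that were not meant to encode
  anything.
\end{itemize}

Our rules are built for the proof and have very many candidates. Their
purpose is to show what a general classification would have to contain.
The body of the paper gives the constructions and one central lemma. The
remaining proofs are in the appendix.

\section{Preliminaries}\label{sec:prelims}

We describe the model briefly here. Appendix~\ref{app:def} has further
definitions.

\smallskip
{\bf Elections}\quad
A vote is a linear order over the candidates, together with a positive
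integer weight written in binary. The \emph{tally} of an election gives,
for each order, the total weight of the voters casting it. For a finite
set $I$, a \emph{linear condition} on $\R^I$ is a subset defined by a
Boolean combination of finitely many homogeneous linear inequalities
with rational coefficients. We write $e_i$ for the $i$th unit vector and
$\|\cdot\|$ for the maximum norm.

A \emph{generalized scoring rule} is a system in which each candidate is
a winner exactly when the tally satisfies a linear condition associated
with that candidate. This is the hyperplane form of the
definition~\cite{XC08,MPR}, with ties allowed. Examples are the scoring
protocols, Copeland, maximin, Bucklin, STV, ranked pairs, and Schulze.

\smallskip
{\bf Attacks}\quad
An instance of constructive coalition weighted manipulation (CCWM)
consists of weighted nonmanipulative votes, the weights of the
manipulators, and a candidate $p$. The question is whether the
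manipulators can vote so that $p$ is among the winners.

\smallskip
{\bf (Nearly) Single-peakedness}\quad
Fix a linear order on the candidates, the axis. A vote is single-peaked
(SP) if each of its prefixes is an interval of the axis. We use the
notions of nearness of~\cite{FHH}. In an $\ell$-maverick-SP society, at
most $\ell$ votes fail to be SP. In a swoon-SP society, each vote becomes
SP when its top candidate is deleted. In a Dodgson$_\ell$-SP society,
each vote is within $\ell$ adjacent swaps of an SP vote. In a
PerceptionFlip$_\ell$-SP society, each vote is SP for some axis within
$\ell$ adjacent swaps of the given one. The axis is part of the input,
and the restriction applies to the whole electorate, manipulators
included.

\smallskip
{\bf Limited nondeterminism}\quad
The class $\beta_k$ consists of the languages accepted in polynomial time
with $O(\log^k n)$ nondeterministic bits~\cite{KF,DT}. Hardness refers to
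polynomial-time many-one reductions, under which $\beta_k$ is closed. The
Exponential Time Hypothesis (ETH)~\cite{IP} implies that 3-SAT with $N$
variables cannot be solved in time $2^{o(N)}$.

\section{Manipulation}\label{sec:manip}

Our main result is the following.

\begin{theorem}\label{t:main}
For each $k\ge1$ there is an anonymous, neutral, monotone, Pareto
efficient generalized scoring rule $\cE_k$, on a fixed number of
candidates and always having a winner, with the following properties.
\begin{enumerate}
\item On single-peaked electorates $\cE_k$ is plurality, and its CCWM
  problem is in \p.
\item In the general case, CCWM for $\cE_k$ is $\beta_k$-complete.
\item For each $\ell\ge1$, CCWM for $\cE_k$ is $\beta_k$-complete over
  each of $\ell$-maverick-SP, swoon-SP, Dodgson$_\ell$-SP, and
  PerceptionFlip$_\ell$-SP societies.
\end{enumerate}
\end{theorem}

So a dichotomy for generalized scoring rules, in any of the settings of
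parts 2 and 3, would force every $\beta_k$ to equal \p\ or \np. Under ETH
we can give the exact running times.

\begin{corollary}\label{c:eth}
Assume ETH, and fix one of the settings of parts 2 and 3 of
Theorem~\ref{t:main}. For each $k\ge2$, CCWM for $\cE_k$ can be solved in
time $2^{O(\log^kn)}$ but not in time $2^{o(\log^kn)}$. None of these
problems is in \p\ or is \np-hard, and no two are polynomial-time
equivalent.
\end{corollary}

Most of the work concerns a form of manipulation that has no candidates.

\begin{definition}
Let $B$ be a finite set of \emph{ballots} and $W$ a linear condition on
$\R^B$. An instance of $\BALLOT(W)$ is a vector $s\in\N^B$ and a list of
positive integers $w_1,\dots,w_n$, the manipulators' weights. We ask
whether there are $b_1,\dots,b_n\in B$ with $s+\sum_jw_je_{b_j}\in W$.
\end{definition}

\begin{theorem}\label{t:ballot}
For each $k\ge1$ there are $B$, $W$, and $b^*\in B$ such that
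$\BALLOT(W)$ is in $\beta_k$, and is $\beta_k$-hard even on instances
with $s(b^*)>\sum_jw_j$.
\end{theorem}

We obtain $\cE_k$ from this theorem as follows. Let $K=|B|$. There are
$2K+4$ candidates. Let the ranks $2,\dots,K+1$ stand for the $K$ ballots,
one each, and let every larger rank stand for $b^*$. A candidate $c$
\emph{qualifies} if
\begin{enumerate}
\item[(Q1)] some voter ranks $c$ first,
\end{enumerate}
and there is a candidate $d\ne c$ such that, once $c$ is deleted from all
votes,
\begin{enumerate}
\item[(Q2)] at least three different candidates occur in last place,
\item[(Q3)] no vote ranks $d$ first, and
\item[(Q4)] if each vote is read as the ballot for which its rank of $d$
  stands, the total weights of the ballots form a vector in $W$.
\end{enumerate}
The winners under $\cE_k$ are the plurality winners together with all
qualifying candidates.

Ties are not the source of the phenomenon. For a single-winner example,
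set one order aside as a spoiler and map the other orders onto $B$. Elect
a fixed candidate $a$ if nobody casts the spoiler and the ballot totals
lie in $W$, and elect another fixed candidate $b$ otherwise. Manipulating
for $a$ is $\BALLOT(W)$, and manipulating for anyone else is trivial.

Theorem~\ref{t:ballot} combines the results of the next two sections.

\section{Weights}\label{sec:weights}

We first relate manipulation to a problem about variables and
constraints. Fix a finite set $\Delta$ of \emph{colors} and an arity $r$.
Elements of $\Delta^r$ are called \emph{types}.

\begin{definition}
Let $\cA$ be a linear condition on $\R^{\Delta^r}$ and let $\kappa\ge3$
be an integer. An instance of $\COLOR_\kappa(\cA)$ consists of a set $X$
of variables, a list of tuples $\tau_1,\dots,\tau_n\in(X\cup\Delta)^r$
with positive integer weights satisfying $w_j\ge\kappa w_{j+1}$, and a
\emph{background} $T_0\in\N^{\Delta^r}$. A coloring $f\colon X\to\Delta$
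gives each tuple a type $f(\tau_j)$, and has the tally
\[
T=T_0+\sum_jw_je_{f(\tau_j)}.
\]
We ask whether some coloring has $T\in\cA$. A type $\alpha$ is
\emph{present} if $T(\alpha)>0$.
\end{definition}

\begin{theorem}\label{t:sim}
Let $r\ge2$ and $|\Delta|\ge2r(2r(r+1)+1)$, and suppose that
$\COLOR_3(\cA)$ has both yes and no instances. Let
$B=\Delta\cup\Delta^r$. There are a linear condition $W$ on $\R^B$ and an
integer $\kappa\ge3$ such that
\[
\COLOR_\kappa(\cA)\ \le^p_m\ \BALLOT(W)\ \le^p_m\ \COLOR_3(\cA).
\]
In the first reduction the manipulators' weights do not depend on $T_0$,
and $s(\delta)\ge T_0(\delta,\dots,\delta)$ for every color $\delta$.
\end{theorem}

We now define $W$. Call the ballots in $\Delta$ \emph{short} and those in
$\Delta^r$ \emph{long}. Let $c_i=3^{2^i}$ for $1\le i\le r$. Give each
ballot a vector in $\R^\Delta$:
\[
a(\delta)=e_\delta,\qquad a(u_1,\dots,u_r)=-\sum_{i=1}^rc_ie_{u_i}.
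\]
The \emph{discrepancy} of $v\in\R^B$ is $\sum_bv(b)a(b)$. An \emph{error
vector} is a vector
\[
a(b_0)+\sum_{i=1}^rc_ia(b_i),\qquad b_0,\dots,b_r\in B.
\]
It vanishes exactly when $b_1,\dots,b_r$ are short and
$b_0=(b_1,\dots,b_r)$, that is, when the first voter correctly reports
the colors chosen by the others. Let $\cR$ be the finite set of nonzero
error vectors, each scaled to norm $1$. For a small rational $\eta>0$,
which is fixed in Lemma~\ref{l:progress}, put
\[
U_\rho=\{\lambda(\rho+x)\mid\lambda>0,\ \|x\|<\eta\},\qquad
U=\bigcup_{\rho\in\cR}U_\rho.
\]
Then $v\in W$ if and only if
\begin{enumerate}
\item[(W1)] the discrepancy of $v$ lies outside $U\cup\{0\}$, or
\item[(W2)] the discrepancy of $v$ is $0$, and the restriction of $v$ to
  the long ballots lies in $\cA$.
\end{enumerate}

The first reduction gives each tuple its own block of digits. The leading
error then dominates all others, so (W1) never holds and the coalition
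must solve the coloring problem. The second reduction is the substance of
the theorem. We show that if the coalition cannot achieve (W1), then a
bounded number of its weights dominate the rest, and they interact only
by forcing colors to be equal or to be fixed. We impose those equalities,
add up the corresponding signed weights, and repeat. If the process gets
stuck, the coalition can win by (W1). Otherwise it either refutes the
instance or recovers a list of tuples.

\section{Nondeterminism}\label{sec:nondet}

It remains to find a coloring problem of the right complexity.

\begin{theorem}\label{t:color}
For each $k\ge1$ there are $r$, $\Delta$, and $\cA$ satisfying the
hypotheses of Theorem~\ref{t:sim}, and a color $\top$, such that
$\COLOR_3(\cA)\in\beta_k$ and $\COLOR_\kappa(\cA)$ is $\beta_k$-hard for
every $\kappa\ge3$. The hardness reduction is correct with every
background supported on the type $(\top,\dots,\top)$.
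\end{theorem}

A coloring will be able to succeed either by satisfying a circuit or by
showing that a certain tuple is missing from the list. A list with no
missing tuples will have to be very long compared with the number of
independent inputs of its circuit.

Fix a prime $q\ge(8k)^k$, let $\F$ be the field with $q$ elements, and
let $r=k+6$. The colors, all distinct, are the elements of $\F$, the
truth values $\bot$ and $\top$, the \emph{heads} $\langle
i,\lambda\rangle$ for $1\le i\le k$ and $\lambda\in\F$, one \emph{blank},
and $2r(2r(r+1)+1)$ \emph{markers}. A tuple or type that begins with a
head is a \emph{record}. We write a record as
\[
(\langle i,\lambda\rangle,\ g,\ s_1,\dots,s_k,\ u,\ u',\ y_0,\ y_1),
\]
call $g$ its \emph{name}, and write $g(A)$, $s_j(A)$, and so on for the
entries of a record $A$. A record $C$ is an
\emph{$(i,\lambda)$-transfer from $A$ to $A'$} if its head is $\langle
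i,\lambda\rangle$ and
\[
g(C)=g(A'),\qquad s_j(C)=s_j(A')\ \ (j\ne i),\qquad
u(C)=s_i(A),\qquad u'(C)=g(A).
\]
The following types are \emph{valid}.
\begin{itemize}
\item Records with head $\langle i,\lambda\rangle$ in which
  $g,s_1,\dots,s_k,u,u'\in\F$, $s_i=u+\lambda u'$, and
  $y_0,y_1\in\{\bot,\top\}$, with $y_0=\top$ if $g=0$ and $y_1=\top$ if
  $g\ne0$.
\item \emph{Clauses} $(\top,y,y',y'',\top,\dots,\top)$ in which
  $y,y',y''$ are truth values satisfying $y\wedge y'\Rightarrow y''$.
\end{itemize}
A tally $T$ belongs to $\cA$ if at least one of the following holds.
\begin{enumerate}
\item[(A1)] Every present type is valid.
\item[(A2)] Some present type begins with the blank.
\item[(A3)] There are blank-free record types $\alpha,\alpha'$ with
  different names and $T(\alpha)\ge T(\alpha')>0$, and there are
  $\lambda_1,\dots,\lambda_k\in\F$, such that for no $i$ is an
  $(i,\lambda_i)$-transfer from $\alpha$ to $\alpha'$ present.
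\end{enumerate}
There are finitely many types, so this is a linear condition. The next
lemma explains why the failure of (A3) limits nondeterminism.

\begin{lemma}\label{l:growth}
Consider a nonempty set of at most $n$ records, each having a real
\emph{mass}. Suppose that each entry $x$ occurring in one of the
positions $g,s_1,\dots,s_k,u,u'$ has been assigned a vector $\bar x$ in a
finite-dimensional vector space over $\F$. Assume the following.
\begin{enumerate}
\item[(a)] Each record with head $\langle i,\lambda\rangle$ satisfies
  $\bar s_i=\bar u+\lambda\bar u'$.
\item[(b)] If the names of $A$ and $A'$ have linearly independent vectors
  and $A$ has at least the mass of $A'$, then for some $i$ the set
  contains an $(i,\lambda)$-transfer from $A$ to $A'$ for every
  $\lambda\in\F$.
\end{enumerate}
Then the vectors of the names span a space of dimension at most
$(1+\log_2n)^k$.
\end{lemma}

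\begin{proof}
Take names $g_1,\dots,g_D$ with independent vectors, and extend these
vectors to a basis. For $R\subseteq\{g_1,\dots,g_D\}$, let $\pi_R(x)$ list
the coefficients of $\bar x$ at the basis vectors belonging to $R$.

We retire the $D$ names one at a time. Let $R$ be the set retired so far.
Each remaining name $g$ has a label $a\in\N^k$ and a random record $A_g$
from our set with name $g$. Writing $|a|=\sum_ja_j$, we maintain
\begin{equation}\label{e:inv}
\Pr[\pi_R(s_j(A_g))=\xi]\ \le\ (4k)^{|a|}q^{-a_j}
\qquad\text{for all $j$ and $\xi$.}
\end{equation}
Initially $R$ is empty, all labels are $0$, and $A_g$ is any record with
name $g$. Enlarging $R$ preserves~\eqref{e:inv}.

In one step, take a label $a$ in use for which $|a|$ is smallest. For each
name $g$ with this label, fix a median of the mass of $A_g$. Let $g$ be a
name whose median is largest, and let $g'$ be any other name with label
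$a$. Draw $A_g$ and $A_{g'}$ independently. With probability at least
$1/4$, the first has at least the mass of the second. By (b), there is an
$i$ for which the following event has probability at least $1/(4k)$: the
set contains an $(i,\lambda)$-transfer from $A_g$ to $A_{g'}$ for every
$\lambda$.

Condition on this event, draw $\lambda$ uniformly and independently, and
let $C$ be such a transfer. The conditioning multiplies each probability
in~\eqref{e:inv} by at most $4k$. For $j\ne i$ we have
$s_j(C)=s_j(A_{g'})$. By (a),
\[
\overline{s_i(C)}=\overline{s_i(A_g)}+\lambda\bar g.
\]
So $\pi_R(s_i(C))=\pi_R(s_i(A_g))$, and the coefficient of
$\overline{s_i(C)}$ at $\bar g$ is uniform and independent of this
vector. Hence $C$ satisfies~\eqref{e:inv} for $R\cup\{g\}$ and the label
$a+e_i$. Give $g'$ this label and this random record. Do so for every
such $g'$, and retire $g$.

The label $a$ is now out of use. It never returns, since all labels
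created later have sum greater than $|a|$. Thus the names retire with $D$
different labels. For any of these labels $a$, choose $j$ with
$a_j\ge|a|/k$. Some record has probability at least $1/n$,
so~\eqref{e:inv} gives
\[
1/n\ \le\ (4k)^{|a|}q^{-|a|/k}\ \le\ 2^{-|a|}.
\]
Therefore $|a|\le\log_2n$, and there are at most $(1+\log_2n)^k$ such
labels.
\end{proof}

The hardness proof shows that this bound is attained up to a constant
factor. There the names are the points of a $k$-dimensional grid of side
$O(\log n)$, and the entries $s_i$ are linear forms supported on chains
that run roughly parallel to the $i$th axis.

\section{Related Work}\label{sec:related}

The complexity of manipulation was first studied by Bartholdi, Tovey, and
Trick~\cite{BTT}, and CCWM is due to Conitzer, Sandholm, and
Lang~\cite{CSL}. The closest earlier results are the dichotomies for
scoring protocols in general electorates~\cite{HH} and in single-peaked
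electorates~\cite{FHHR,BBHH}, and the results of~\cite{FHH} on veto and
on three-candidate scoring protocols in nearly single-peaked electorates.
Later work considered other notions of nearness~\cite{ELP} and truncated
ballots~\cite{ML}; see the survey~\cite{ELPet}. Condition (Q2) uses the
fact, also behind the veto results of~\cite{FHH}, that only the two ends
of the axis can be ranked last. The idea of relating nearly single-peaked
elections to the classes $\beta_k$ comes from~\cite{FHH}. The completeness
conjecture made there concerns voter control, and we do not address it.

Generalized scoring rules were introduced and axiomatized by Xia and
Conitzer~\cite{XC08,XC09}. The probability that a coalition can
manipulate has been analyzed uniformly for the whole
class~\cite{XC08,MPR}. Systems that may run arbitrary polynomial-time
computations are known to allow unusual complexity behavior~\cite{HHM}. A
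generalized scoring rule has no such power, and we know of no earlier one
whose CCWM problem was shown to have intermediate complexity. Hemaspaandra
and Schnoor~\cite{HS} conjecture that there is no dichotomy for
\emph{unweighted} manipulation of pure scoring rules with unboundedly many
candidates. That is a different question. There a rule is an infinite
sequence of scoring vectors, whose growth rate can be tuned, whereas each
of our rules is a fixed finite list of inequalities.

Our proofs use several classical ideas. Encoding constraints in blocks of
digits is standard in hardness proofs for number problems~\cite{GJ}.
Repeatedly replacing the heaviest numbers by a signed sum is the
differencing idea of Karmarkar and Karp~\cite{KK}. The labels in
Lemma~\ref{l:growth} adapt Seidenberg's proof of the Erd\H{o}s--Szekeres
theorem~\cite{Sei}, and the Horn encoding of a circuit is standard.
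Conditions on which types are present also occur in surjective
homomorphism problems~\cite{BKM}. That an abundance of constraints can
lead to quasipolynomial algorithms is known from constraint satisfaction
on complete instances~\cite{FH,ALS}.

\section{Conclusions and Open Directions}\label{sec:conclusions}

Weighted manipulation with a fixed number of candidates realizes every
level of the limited nondeterminism hierarchy. It does so for rules
defined by linear inequalities and satisfying several standard axioms, in
general electorates and in electorates that are one voter away from being
single-peaked. Under ETH, then, the dichotomy for scoring protocols does
not extend to generalized scoring rules.

Several questions remain. We do not know whether $\p\ne\np$ alone rules
out a dichotomy, or whether one can decide from its inequalities if a
rule is hard to manipulate. We also do not know how few candidates
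suffice. Our constant $\eta$ comes from a compactness argument, and we
have not estimated it. Finally, a dichotomy may still hold for narrower
classes. Scoring protocols over arbitrary sets of admissible votes are a
natural next case.

\appendix

\section{Formal Definitions}\label{app:def}

\begin{definition}
A rule is \emph{anonymous} if its outcome depends only on the tally, and
\emph{neutral} if permuting the candidates permutes the winners
accordingly. It is \emph{monotone} if a winner remains a winner when it is
moved up in one vote and nothing else changes. It is \emph{Pareto
efficient} if, in every election with at least one voter, no candidate is
preferred to a winner by all voters.
\end{definition}

\begin{definition}[\cite{CSL,FHH}]
Fix a rule and a kind of society. In the CCWM problem we are given an
axis, a list of weighted votes, a list of manipulator weights, and a
candidate $p$. We ask whether the manipulators can be assigned votes so
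that the whole electorate is of the given kind with respect to the axis
and $p$ is a winner. In the general case every electorate is allowed and
the axis plays no role.
\end{definition}

\section{Proofs from Section~\ref{sec:manip}}

\begin{proof}[Proof of Theorem~\ref{t:ballot}]
Apply Theorem~\ref{t:sim} to the condition $\cA$ of
Theorem~\ref{t:color}. The second reduction puts $\BALLOT(W)$ in
$\beta_k$, and the first makes it $\beta_k$-hard. Let $b^*$ be the short
ballot $\top$. The manipulators' weights do not depend on the background,
so we may take $T_0(\top,\dots,\top)$ to exceed their sum. Then $s(b^*)$
exceeds it too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Being a plurality winner and qualifying are both linear conditions on the
tally, and they treat the candidates symmetrically. So $\cE_k$ is an
anonymous, neutral generalized scoring rule, and it always has a winner.
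Every winner of a nonempty election is some voter's favorite, which gives
Pareto efficiency. Moving $c$ up in a vote preserves (Q1), does not affect
(Q2)--(Q4), and does not hurt $c$ under plurality. This gives
monotonicity.

Deleting a candidate from an SP electorate leaves it SP, and then only the
two ends of the axis can be ranked last. So (Q2) fails and $\cE_k$ is
plurality. It is optimal for all manipulators to cast an SP vote that
ranks $p$ first. This proves part~1.

For the other parts we use the following fact. For every axis, all
$p\ne d$, and every ballot $b$, there is an SP vote that does not rank $p$
first and that is read as $b$ in (Q4), with $c=p$. Indeed, let
$t\in\{2,\dots,K+1\}$ stand for $b$. One side of $d$ on the axis has at
least $K$ candidates other than $p$. Start at the $(t-1)$st of them,
counting from $d$. Move along the axis through $d$ to its end, and then
list the remaining candidates moving outward. Call this the
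\emph{standard vote} for $b$. It respects (Q3).

\smallskip\noindent\textbf{Membership}\quad
For each kind of society in the theorem, legality can be tested in
polynomial time and is preserved when a vote is replaced by an SP vote.
First let all manipulators cast an SP vote that ranks $p$ first. Reject if
the electorate is illegal, and otherwise accept if $p$ is a plurality
winner. In the remaining case $p$ can win only by qualifying.

If $p$ qualifies, at most four voters witness (Q1) and (Q2). Every other
manipulator can switch to the standard vote for its ballot, and $p$ still
qualifies in a legal electorate. So we guess $d$, at most four
manipulators, and their votes, using $O(\log n)$ bits. We check that these
votes and the nonmanipulators' votes satisfy (Q1)--(Q3), and that the
electorate is legal when everyone else casts an SP vote. What remains is an
instance of $\BALLOT(W)$, which is in $\beta_k$.

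\smallskip\noindent\textbf{Hardness}\quad
Let $M=2K+3$ and use the axis $d_1,p,d_2,\dots,d_M$. Take an instance of
$\BALLOT(W)$ with $s(b^*)>w$, where $w=\sum_jw_j$. Since $W$ is invariant
under positive scaling, we may assume that $s(b^*)\ge w+M+3$. Keep the
manipulators' weights. For each $b\ne b^*$ with $s(b)>0$, add its standard
vote for $d=d_1$, with weight $s(b)$. Add the $M+1$ SP votes
\begin{gather*}
d_j>d_{j+1}>\dots>d_M>d_{j-1}>\dots>d_2>p>d_1\qquad(2\le j\le M),\\
p>d_2>\dots>d_M>d_1,\qquad d_{M-1}>\dots>d_2>p>d_1>d_M.
\end{gather*}
Finally add one deviant vote. For swoon-SP societies it is
\[
d_M>d_{M-2}>\dots>d_2>p>d_1>d_{M-1},
\]
and in all other cases it is
\[
d_{M-2}>\dots>d_2>p>d_1>d_M>d_{M-1}.
\]
The latter becomes SP when $d_{M-1}$ and $d_M$ are swapped, either in the
vote or on the axis. So the electorate is legal whenever the manipulators
cast SP votes.

With $p$ deleted, these $M+2$ votes all give $d_1$ a rank of at least
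$M-2>K+1$, and so are read as $b^*$. Give weight $s(b^*)-(M+1)$ to the vote
with $j=M$, and weight $1$ to the others. The plurality score of $d_M$ is
then at least $w+2$, while that of $p$ is at most $w+1$. For $c=p$,
conditions (Q1) and (Q2) already hold, and only $d=d_1$ can satisfy (Q3).
Hence a successful manipulation gives a solution of the $\BALLOT(W)$
instance. Conversely, a solution gives a successful manipulation by
standard votes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:eth}]
Trying all guesses gives the upper bound. The language of satisfiable
3-CNF formulas with $N$ variables, padded to length at least
$2^{N^{1/k}}$, is in $\beta_k$. So 3-SAT reduces to CCWM for $\cE_k$ in
time $2^{O(N^{1/k})}$, once repeated clauses are removed. For $k\ge2$, an
algorithm running in time $2^{o(\log^kn)}$ would then solve 3-SAT in time
$2^{o(N)}$. It follows that the problem for $\cE_k$ is not in \p, and that
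the problem for $\cE_{k'}$ with $k'>k$ does not reduce to it in polynomial
time. The latter problem is in \np, so the former is not \np-hard.
\end{proof}

\section{Proofs from Section~\ref{sec:weights}}

Put $z=r(r+1)$, $h=2z+1$, and $\Gamma=\sum_ic_i$. By hypothesis,
$|\Delta|\ge2rh$. We use three elementary facts.
\begin{enumerate}
\item[(F1)] If a combination of distinct powers of $3$ with integer
  coefficients in $[-2,2]$ is zero, then all its coefficients are zero.
  Also, $c_ic_j$ determines the multiset $\{i,j\}$.
\item[(F2)] An error vector has at most $z$ nonzero coordinates.
\item[(F3)] An error vector has coordinate sum zero if and only if
  $b_0=(u_1,\dots,u_r)$ is long and $b_1,\dots,b_r$ are short. It then
  equals $\sum_ic_i(e_{b_i}-e_{u_i})$, which is zero only if $b_i=u_i$ for
  all $i$.
\end{enumerate}
To see (F3), set $c_0=1$. The coordinate sum is $(1+\Gamma)(1-\sum c_i)$,
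where the sum is over those $i\ge0$ for which $b_i$ is long. The last
assertion follows from (F1).

For rational $\eta\in(0,1)$, eliminating $\lambda$ from the inequalities
$\lambda>0$ and $\|x-\lambda\rho\|<\eta\lambda$ describes $U_\rho$ as an
intersection of finitely many open rational half-spaces through the
origin. Thus $W$ is a linear condition. Note that $0\notin U$.

\subsection{States and Moves}

A \emph{state} consists of an integer \emph{offset} vector
$y\in\R^\Delta$, a set of \emph{items} with integer weights $t_j$, and a
list of weighted tuples. An item is either \emph{fresh} or a
\emph{variable}. A fresh item has positive weight and may take any ballot.
A variable has a weight of any sign, possibly zero, and may take only short
ballots. The entries of the tuples are variables and colors. An assignment
$g$ of ballots to the items has discrepancy $y+\sum_jt_ja(g_j)$. A state is
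\emph{final} if $y=0$ and all item weights are zero.

A \emph{move} on a set $H$ of items has two stages.
\begin{enumerate}
\item At most one fresh item of $H$ is declared long. Its weight $w$ must
  be at least three times that of each fresh item outside $H$. It is
  replaced by $r$ new variables of weights $-c_1w,\dots,-c_rw$, and the
  tuple of these variables is appended to the list with weight $w$. Every
  other fresh item of $H$ becomes a variable of unchanged weight.
\item Among the variables that were in $H$ or arose in stage 1, some may be
  identified and some may be fixed to colors. Identified variables have
  their weights added. Fixing a variable of weight $t$ to $\delta$ removes
  it and adds $te_\delta$ to the offset. The same substitutions are made in
  the list.
\end{enumerate}
We require that $H$ contain a fresh item or that stage 2 remove a variable.
Thus each move decreases the quantity
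\begin{equation}\label{e:pot}
(r+1)\cdot(\text{number of fresh items})+(\text{number of variables}).
\end{equation}
A move \emph{keeps} those assignments to $H$ that agree with its choice of
long and short items, its identifications, and its fixed colors. The
assignments of the new state correspond to the assignments of the old state
whose restrictions to $H$ are kept. This correspondence preserves
discrepancy.

Call an assignment to $H$ \emph{dead} if there is a single $\rho\in\cR$ such
that all its extensions to the other items have discrepancy in $U_\rho$.
This can be tested in polynomial time, since each linear form defining
$U_\rho$ can be minimized item by item.

\begin{lemma}\label{l:progress}
There is a rational $\eta\in(0,1)$ with the following property. Suppose that
a state is not final and that all its assignments have discrepancy in
$U\cup\{0\}$. Then there is a set $H$ of at most $h$ items such that either
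every assignment to $H$ is dead, or some move on $H$ keeps every assignment
to $H$ that is not dead.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $S_\nu$ for each $\eta=1/\nu$,
$\nu\ge2$. All the notions involved are invariant under positive scaling. So
we drop integrality and scale each $S_\nu$ to have $\|y\|+\sum_j|t_j|=1$.
The discrepancies are then uniformly bounded. Number the items so that
$|t_1|\ge|t_2|\ge\cdots$, with $t_j=0$ beyond the last item. We pass to
subsequences freely.

Let $Z=\{\lambda\rho\mid\lambda\ge0,\ \rho\in\cR\}$. For $\eta=1/\nu$, a
point $x\in U_\rho$ is within $2\|x\|/\nu$ of the ray through $\rho$. Hence
every limit of discrepancies of the states $S_\nu$ lies in $Z$.

\smallskip\noindent\textbf{Step 1: Only boundedly many items matter}\quad
We claim that $\sum_{j>h}|t_j|\to0$. Otherwise this sum is at least some
$\gamma>0$ along a subsequence. Split the items into $h$ groups according to
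their indices modulo $h$. Since the items are sorted, the absolute weights
in each group total at least $\gamma/h$. In each group, select the items of
the sign that contributes more. Their weights have a sum of absolute value
at least $\gamma/(2h)$.

Take distinct colors $\delta_0,\dots,\delta_h$. Consider the assignment
giving every item $\delta_0$, and the one obtained from it by giving
$\delta_i$ to the selected items of group $i$, for each $i$. Along a
subsequence their discrepancies converge to two points of $Z$ that differ in
at least $h>2z$ coordinates. This contradicts (F2).

\smallskip\noindent\textbf{Step 2: The limiting equation}\quad
We may assume that $y\to y^*$ and that $t_j\to t_j^*$ for $j\le h$. Let
$H=\{j\le h\mid t_j^*\ne0\}$. We may also assume that each item of $H$ is
fresh in all the states or in none. For an assignment $g$ to $H$, put
\[
x^*(g)=y^*+\sum_{j\in H}t_j^*a(g_j).
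\]
By Step 1, the discrepancies of the extensions of $g$ converge uniformly to
$x^*(g)$. Thus $x^*(g)\in Z$.

Suppose that $x^*(g)=\lambda\rho$ with $\lambda>0$. For large $\nu$ these
discrepancies are nonzero and lie in no $U_{\rho'}$ with $\rho'\ne\rho$. So
they all lie in $U_\rho$, and $g$ is dead.

Call $g$ a \emph{solution} if $x^*(g)=0$. For large $\nu$, every assignment
to $H$ that is not a solution is dead. As $S_\nu$ is a counterexample, there
is a solution $f$. Also $H\ne\emptyset$, since otherwise
$\|x^*(f)\|=\|y^*\|=1$. To reach a contradiction, it suffices to show that
for large $\nu$ some move keeps exactly the solutions.

\smallskip\noindent\textbf{Step 3: The form of the weights}\quad
Give one \emph{slot}, of weight $t_j^*$, to each item $j\in H$ that is short
under $f$. Give $r$ slots, of weights $-c_1t_j^*,\dots,-c_rt_j^*$, to each
item that is long under $f$. Let $\theta_\sigma\ne0$ be the weight of slot
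$\sigma$, and $f(\sigma)$ its color. There are at most $rh$ slots. So we can
recolor them with pairwise distinct colors $\delta_\sigma$, none of which is
used by $f$. The resulting assignment $g$ has
\[
x^*(g)=\sum_\sigma\theta_\sigma(e_{\delta_\sigma}-e_{f(\sigma)}).
\]
This is a nonzero point of $Z$ with coordinate sum zero. By (F3) it equals
$\lambda\sum_ic_i(e_{b_i}-e_{u_i})$ for some $\lambda>0$ and colors
$b_i,u_i$. Reading off coordinate $\delta_\sigma$ gives
\begin{equation}\label{e:theta}
\theta_\sigma=\lambda\sum_{i=1}^rn_{\sigma,i}\,c_i,\qquad
n_{\sigma,i}\in\{-1,0,1\}.
\end{equation}
For each $i$, at most one slot has $n_{\sigma,i}=1$ and at most one has
$n_{\sigma,i}=-1$. For each slot, some $n_{\sigma,i}$ is nonzero.

\smallskip\noindent\textbf{Step 4: The long item}\quad
Suppose that item $j$ is long under $f$, and let $\sigma,\sigma'$ be its
first two slots. Then $c_2\theta_\sigma=c_1\theta_{\sigma'}$, so
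\[
\sum_in_{\sigma,i}\,c_ic_2=\sum_in_{\sigma',i}\,c_ic_1.
\]
By (F1), $n_{\sigma,i}=0$ for $i\ne1$. Since $\theta_\sigma=-c_1t_j^*<0$, we
get $n_{\sigma,1}=-1$ and $t_j^*=\lambda$. Only one slot can have
$n_{\sigma,1}=-1$, so $f$ has at most one long item. The same argument
applies to every solution.

The coordinate sum of $x^*(g)$ is a constant minus $1+\Gamma$ times the
total limiting weight of the items that are long under $g$. So all solutions
have the same total long weight. If $f$ has no long item, then no solution
has one. If $f$ has the long item $j$, then every solution has exactly one
long item, and its limiting weight is $\lambda$. That item must be $j$. Indeed,
by~\eqref{e:theta}, each other item of $H$ has as its limiting weight an
integer multiple of $3\lambda$.

\smallskip\noindent\textbf{Step 5: The colors}\quad
All solutions are therefore colorings of the same slots. A coloring $g$ is a
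solution exactly if
$\sum_\sigma\theta_\sigma(e_{g(\sigma)}-e_{f(\sigma)})=0$.
By~\eqref{e:theta} and (F1), this is equivalent to
\[
\sum_\sigma n_{\sigma,i}\,(e_{g(\sigma)}-e_{f(\sigma)})=0
\qquad\text{for each }i.
\]
Each of these equations involves at most two slots. An equation with one
slot fixes its color. An equation with two slots reads
$e_{g(\sigma)}-e_{g(\sigma')}=e_{f(\sigma)}-e_{f(\sigma')}$. It identifies
the two slots if $f(\sigma)=f(\sigma')$, and fixes both colors otherwise.

Every slot occurs in some equation, so these substitutions remove a
variable. The weight of the long item, if there is one, tends to
$\lambda>0$, while the weights outside $H$ tend uniformly to $0$. Thus for
large $\nu$ we have a move that keeps exactly the solutions.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sim}}

\begin{proof}
Fix $\eta$ as in Lemma~\ref{l:progress}. Let $N$ be the largest norm of an
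error vector, and choose an integer $\kappa\ge3$ with $N/(\kappa-1)<\eta$.

\smallskip\noindent\textbf{From colorings to ballots}\quad
Take an instance of $\COLOR_\kappa(\cA)$ and discard unused variables. Create
a manipulator of weight $w_j$ for each tuple $\tau_j$. Create a manipulator
for each variable $x$, whose weight is the sum of $c_iw_j$ over all $(i,j)$
such that $x$ is the $i$th entry of $\tau_j$. The vector $s$ starts at $0$.
Whenever the $i$th entry of $\tau_j$ is a color $\delta$, add $c_iw_j$ to
$s(\delta)$. For each type $u=(u_1,\dots,u_r)$, add $T_0(u)$ to $s(u)$ and,
for each $i$, add $c_iT_0(u)$ to $s(u_i)$. These background contributions
have total discrepancy zero. The last sentence of the theorem holds by
construction.

Every manipulation has discrepancy $\sum_jw_j\varepsilon_j$, where
$\varepsilon_j$ is the error vector formed by the ballot of the manipulator
for $\tau_j$ and the ballots of its entries. Suppose that some
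$\varepsilon_j$ is nonzero, and take the first one. It is an integer vector,
so
\[
\Bigl\|\sum_{l>j}w_l\varepsilon_l\Bigr\|\le\frac{Nw_j}{\kappa-1}
<\eta\,\|w_j\varepsilon_j\|.
\]
The discrepancy then lies in $U$, and the manipulation fails. By (F3), the
manipulations in which all $\varepsilon_j$ vanish correspond exactly to
colorings, and their totals on the long ballots are the tallies of those
colorings. By (W2), the two instances have the same answer.

\smallskip\noindent\textbf{From ballots to colorings}\quad
Start with the state whose offset is the discrepancy of $s$, whose items are
the manipulators, all fresh, and whose list is empty. Let $T_0$ be the
restriction of $s$ to the long ballots. Repeatedly apply the first of the
following rules that is applicable.
\begin{enumerate}
\item If the state is final, output its variables and its list, with
  background $T_0$.
\item If, for some set $H$ of at most $h$ items, all assignments to $H$ are
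  dead, output a fixed no instance.
\item If some move on a set $H$ of at most $h$ items keeps all assignments to
  $H$ that are not dead, make that move.
\item Output a fixed yes instance.
\end{enumerate}
There are polynomially many sets and moves to try, and by~\eqref{e:pot} only
linearly many moves are made. Each number that arises is a sum of
polynomially many input numbers with bounded coefficients. So the procedure
runs in polynomial time.

At all times the assignments of the state represent manipulations with the
same discrepancies. Every manipulation that is no longer represented has
discrepancy in $U$, and so fails. This justifies rules 2 and 3. If rule 4 is
reached, then by Lemma~\ref{l:progress} some assignment has discrepancy
outside $U\cup\{0\}$, and the corresponding manipulation succeeds by (W1).

A final state has no fresh items. Its assignments are colorings, and all have
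discrepancy zero. The corresponding manipulations succeed exactly when the
tallies of these colorings lie in $\cA$. Finally, stage 1 of a move ensures
that each weight in the list is at least three times the next. So rule 1
outputs an equivalent instance of $\COLOR_3(\cA)$.
\end{proof}

\section{Proofs from Section~\ref{sec:nondet}}

The set $\Delta$ is large enough for Theorem~\ref{t:sim} by construction, and
hardness implies that there are both yes and no instances. So
Theorem~\ref{t:color} follows from the next two lemmas.

\begin{lemma}
$\COLOR_3(\cA)$ is in $\beta_k$.
\end{lemma}

\begin{proof}
If some tuple begins with a variable, we accept, since coloring that variable
blank gives (A2). Otherwise (A2) does not depend on the coloring, and we test
it directly.

Next we decide in polynomial time whether some coloring satisfies (A3). Fix
$\alpha$, $\alpha'$, and $\lambda_1,\dots,\lambda_k$; there are constantly many
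choices. We use \emph{positive} requirements, which say that a given tuple has
type $\alpha$ or that it has type $\alpha'$. We also use \emph{negative}
requirements, which say that a given tuple does not have type $\alpha'$, or
that no $(i,\lambda_i)$-transfer from $\alpha$ to $\alpha'$ is present. A
negative requirement forbids a pattern of nonblank colors, so recoloring a
variable blank cannot cause a violation. Hence a set of requirements is easy
to test for feasibility: assign the colors forced by the positive ones, color
all other variables blank, and check the result.

Begin by forbidding the transfers. If $T_0(\alpha')=0$, also require one tuple
to have type $\alpha'$, trying each tuple in turn. For each feasible choice we
must maximize $T(\alpha)-T(\alpha')$. Tuple $\tau_j$ contributes $w_j$, $0$, or
$-w_j$ to this difference, and $w_j>2\sum_{l>j}w_l$. So it suffices to maximize
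the contributions lexicographically. For $j=1,\dots,n$, require $\tau_j$ to
have type $\alpha$ if this is feasible. Otherwise require it not to have type
$\alpha'$, if that is feasible. We accept if the resulting maximum is
nonnegative.

Suppose that we have not accepted, so that only (A1) remains. We reject unless
all types in the support of $T_0$ are valid and every tuple begins with a head
or with $\top$. Every later position of a tuple then calls for either a field
element or a truth value. We reject if it holds a constant of the wrong kind,
or if some variable occurs in positions of both kinds. From now on, neither the
blank nor a marker occurs in the instance.

Define the mass of a record to be the total weight of its copies in the list.
Let $A,A'$ be records in the list whose names are distinct variables, and let
$A$ have at least the mass of $A'$. Color the variables of $A$ and $A'$ with
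distinct markers, and all other variables blank. An entry that has the same
color as an entry of $A$ or $A'$ must then be that very entry. So the types
$\alpha,\alpha'$ of $A,A'$ are blank-free, have different names, and have
tallies equal to the two masses. Since (A3) fails, there is an $i$ such that an
$(i,\lambda)$-transfer from $\alpha$ to $\alpha'$ is present for every
$\lambda$. Each such type contains a marker, and so is the type of a tuple in
the list. That tuple is an $(i,\lambda)$-transfer from $A$ to $A'$.

Now solve the system of equations $s_i=u+\lambda u'$ given by the records, and
reject if it is inconsistent. Parametrize its affine space of solutions. Each
entry $x$ in a field position is then an affine function of the parameters. Let
$\bar x$ be its linear part. Hypothesis (a) of Lemma~\ref{l:growth} holds by
definition. Names with independent vectors are distinct variables, so the
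previous paragraph gives (b).

We can therefore compute $D=O(\log^kn)$ names whose vectors form a basis for
the span of the vectors of all names. Every choice of values for these $D$
names extends to a solution of the system, and it determines the values of all
names. Guess these $D$ field elements. The remaining requirements of (A1)
concern only truth values and form a Horn formula, whose satisfiability we
decide in polynomial time.
\end{proof}

\begin{lemma}
For every $\kappa\ge3$, $\COLOR_\kappa(\cA)$ is $\beta_k$-hard, by a reduction
that is correct with every background supported on $(\top,\dots,\top)$.
\end{lemma}

\begin{proof}
Take a language in $\beta_k$ and an input of length $N$. In polynomial time we
can build a Boolean circuit with binary gates that is satisfiable exactly if
the input is in the language. Its inputs can be indexed by the grid
$G=\{1,\dots,L\}^k$, where $L=O(\log N)$.

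Let $\prec$ be a linear order on $G$ along which the coordinate sum does not
decrease. For $1\le i\le k$, write $v<_iv'$ if $v\ne v'$ and
\[
\|v'-v\|\le k(v'_i-v_i).
\]
By the triangle inequality, $<_i$ is a strict partial order. If $v\prec v'$,
then $v<_iv'$ for some $i$. Indeed, $v'-v$ is nonzero and has nonnegative sum.
So its largest coordinate $t$ is positive, and all its coordinates are at least
$-(k-1)t$.

An \emph{$i$-form} is a vector in $\F^G$ whose support is a chain, possibly
empty, of $<_i$. Let $\Phi$ be the set of vectors that are $i$-forms for some
$i$. A nonempty chain is determined by its first point, the set of its $i$th
coordinates, and its steps. A step that raises the $i$th coordinate by $t$ has
at most $(2kt+1)^k\le(2k+1)^{kt}$ possibilities. Thus
\[
|\Phi|\ \le\ 1+k\,L^k\,2^L\,(2k+1)^{kL}\,q^L\ =\ 2^{O(L)},
\]
and $\Phi$ can be listed in polynomial time.

We use a variable $x_\varphi$ for each $\varphi\in\Phi$. We also use variables
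$y_{v,0}$ and $y_{v,1}$ for each node $v$ of the circuit, inputs included. The
list contains the record
\[
(\langle i,\lambda\rangle,\ x_{e_v},\ x_{\varphi_1},\dots,x_{\varphi_k},\
x_\psi,\ x_{\psi'},\ y_{v,0},\ y_{v,1})
\]
whenever $v\in G$, each $\varphi_j$ is a $j$-form supported on points
${}<_jv$, and $\psi,\psi'\in\Phi$ satisfy $\varphi_i=\psi+\lambda\psi'$. We
call this a record \emph{at} $v$. Taking all forms to be zero shows that there
is a record at every point.

For each gate $v$ with inputs $v',v''$, and each pair of bits $b',b''$ on which
it outputs $b$, include the clause
$y_{v',b'}\wedge y_{v'',b''}\Rightarrow y_{v,b}$. For the output node $v$,
include the clause $y_{v,0}\wedge y_{v,0}\Rightarrow\bot$. List the records in
increasing $\prec$-order of their points, followed by the clauses. If there are
$n$ tuples in all, give the $j$th the weight $\kappa^{n-j}$. The instance has
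polynomial size. The type $(\top,\dots,\top)$ is valid and is not a record, so
a background supported on it affects none of (A1)--(A3).

No coloring satisfies (A2), since all first entries are nonblank constants. We
claim that none satisfies (A3). Fix a coloring, and let $\alpha,\alpha'$ be
record types with different names and $T(\alpha)\ge T(\alpha')>0$. Let $A$ and
$A'$ be the first tuples of these types, and let them be at $v$ and $v'$. Each
weight exceeds the sum of all later ones, so $A$ precedes $A'$. Their names
differ, so $v\prec v'$, and hence $v<_iv'$ for some $i$. Write
$s_i(A)=x_\psi$. For every $\lambda$, the vector $\psi+\lambda e_v$ is an
$i$-form supported on points ${}<_iv'$. The list therefore contains an
$(i,\lambda)$-transfer from $A$ to $A'$. Its type is an $(i,\lambda)$-transfer
from $\alpha$ to $\alpha'$. This proves the claim.

It remains to show that (A1) can be satisfied exactly if the circuit can. Given
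a satisfying input $\xi\in\{0,1\}^G$, color $x_\varphi$ with
$\sum_v\varphi_v\xi_v\in\F$. Color $y_{v,b}$ with $\top$ if node $v$ has value
$b$, and with $\bot$ otherwise. All tuples then have valid types.

Conversely, suppose that all tuples have valid types. Let $\xi_v$ be $0$ if
$x_{e_v}$ has color $0$, and $1$ otherwise. The records force $y_{v,\xi_v}$ to
be $\top$ for every input $v$. By induction, the clauses force $y_{v,b}$ to be
$\top$ whenever node $v$ has value $b$ on input $\xi$. The last clause then
shows that the circuit outputs $1$.
\end{proof}

\end{document}
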